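\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of well-posedness and longtime behavior\\ for the modified phase-field crystal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The modified phase-field crystal equation is a damped sixth-order model of crystal dynamics with an inertial term. Grasselli and Wu proved that it is well posed in the energy space, that it has global and exponential attractors, and that every solution converges to an equilibrium at an algebraic rate. We give a short, self-contained proof of these four results. The main observation is that the gradient of the energy, paired with the velocity, solves the \emph{linear} damped equation with a source bounded by the velocity. Duhamel's formula then controls the gradient by the past dissipation. This one estimate yields the absorbing set and, together with the {\L}ojasiewicz inequality, the convergence and its rate in the energy norm.

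\medskip\noindent
\textbf{MSC 2020:} 35B40, 35B41, 35Q82, 37L30.
\end{abstract}

\section{Introduction}
\noindent
In the phase-field crystal model of Elder et al.\ \cite{EKHG,EG}, the atomic density $\phi$ of a crystalline material follows the mass-preserving gradient flow of the free energy
\[
E(\phi)=\int_Q\Big(\frac12|\Delta\phi|^2-|\nabla\phi|^2+F(\phi)\Big)dx,\qquad
F(\phi)=\frac{1-\epsilon}{2}\phi^2+\frac14\phi^4 .
\]
To separate fast elastic relaxation from slow diffusion, Stefanovic, Haataja and Provatas \cite{SHP} added an inertial term. The result is the modified phase-field crystal (MPFC) equation
\begin{align}
&\beta\phi_{tt}+\phi_t=\Delta\big[\Delta^2\phi+2\Delta\phi+f(\phi)\big]\quad\text{in }Q\times(0,+\infty),\label{e1}\\
&\phi|_{t=0}=\phi_0,\qquad \phi_t|_{t=0}=\phi_1.\label{e2}
\end{align}
Here $f(\phi)=F'(\phi)=\phi^3+(1-\epsilon)\phi$, $\beta>0$, $\epsilon\in\R$, $Q=(0,1)^n$ with $n\le3$, and the boundary conditions are periodic. The equation does not smooth its data. If $\phi_1$ has nonzero mean, then the mass is not conserved and the energy need not decrease.

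Wang and Wise \cite{WW} constructed global solutions with $\phi_1=0$. The theory for arbitrary data of finite energy is due to Grasselli and Wu \cite{GW}. Their principal results are well-posedness, the existence of global and exponential attractors, and convergence to equilibrium with a rate \cite[Theorems 4.1, 5.1, 5.2 and 6.1]{GW}. They later obtained exponential attractors that are robust as $\beta\to0$ \cite{GW2}, and Grasselli and Pierre \cite{GP} proved convergence to equilibrium for finite element schemes.

The convergence proof in \cite{GW} follows the standard method for second-order equations, due to Haraux and Jendoubi \cite{HJ99,HJ01}; see also \cite{HJ15,BBJ} and, for decaying sources, \cite{CJ,BH}. One proves precompactness of the orbit, identifies its $\omega$-limit set, and perturbs the energy by a small cross term so that the {\L}ojasiewicz--Simon inequality can be applied. In \cite{GW} this is followed by an integrability lemma, a dyadic summation that gives a rate in $H^{-1}$, and a further energy estimate that lifts the rate to the energy norm.

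Our aim is to prove all four results by a shorter route. We write \eqref{e1} as
\[
\beta\phi_{tt}+\phi_t+\Lambda Y(\phi)=0,\qquad Y(\phi)=\phi+K(\phi),
\]
where $\Lambda$ is a positive operator of order six, $Y$ is the gradient of $E$ at fixed mass, and $K$ gains four derivatives. The pair $(Y(\phi),\phi_t)$ solves the linear damped system with the source $(\partial_tK(\phi),0)$. It follows at once that
\[
\|Y(\phi(t))\|_{H^2}^2+\|\phi_t(t)\|_{H^{-1}}^2\le C\Big(e^{-\kappa t}+\int_0^te^{-\kappa(t-s)}\|\phi_t(s)\|_{H^{-1}}^2\,ds\Big).
\]
This estimate (Lemma \ref{key}) replaces all the steps just listed, apart from the {\L}ojasiewicz--Simon inequality itself. It also gives the absorbing set, so the energy identity is the only multiplier identity needed for the nonlinear equation. Duhamel's formula replaces the Galerkin scheme, the uniqueness argument in a weaker norm and the two decompositions of solutions used in \cite{GW}. We use no result of \cite{GW} and no abstract theorem on attractors or on convergence. Beyond textbook analysis, the only input is {\L}ojasiewicz's inequality in $\R^d$.

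Most of the ingredients are classical. For the semigroup treatment of semilinear equations see \cite{Pazy}, and for compactness through Duhamel's formula see \cite{Hale}. Differentiating in time to exploit the regularity of the nonlinear term is a familiar device for damped waves \cite{Har}. So is deducing dissipativity from a gradient structure \cite{Hale,CP}. Lemma \ref{key} is a relative of the Haraux--Jendoubi perturbation, since a quadratic Lyapunov function of the linear system, evaluated at $(Y(\phi),\phi_t)$, contains a cross term of their type. We have not seen it used in the present form. The proof of Lemma \ref{ls} is Simon's reduction \cite{Simon} (see also \cite{Chill}). The exponential attractor is built by the covering method of \cite{EFNT,EMZ} (see also \cite{Pr,CS}). By taking the centers of the covering in a smoother set we avoid the transitivity lemma of \cite{FGMZ}.

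Section 2 sets up the equation and its linear part, and Section 3 contains the two a priori estimates. Well-posedness and dissipativity are proved in Section 4, the attractors are constructed in Section 5, and convergence is proved in Section 6. Remark \ref{const} explains how the constant in the convergence rate can depend on the data.

\section{Preliminaries}
\noindent
\textit{Notation and spaces.} We write $H^r$, $r\in\R$, for the real periodic Sobolev spaces on $Q$. The norm of $L^2$ is $\|\cdot\|$, and $(\cdot,\cdot)$ denotes its inner product and the associated duality pairings. The mean of $u$ is $\av u$, and $\ov u=u-\av u$. Set
\[
Au=-\Delta u+\av u,\qquad L=(1+\Delta)^2+1,\qquad \Lambda=AL .
\]
These operators are diagonal in the trigonometric basis, with eigenvalues at least $1$. The eigenvalues of $L$ and $\Lambda$ are comparable to those of $A^2$ and $A^3$, respectively. We use the norms $\|u\|_r=\|A^{r/2}u\|$ and the Hilbert spaces
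\[
\X_r=H^{r+2}\times H^{r-1},\qquad\text{so that}\quad \X_0=H^2\times H^{-1},\quad \X_1=H^3\times L^2 .
\]
Closed balls of $\X_1$ are compact in $\X_0$. Constants $c$ depend only on $\beta,\epsilon,n$. Constants $C$ may also depend on a bound for the norms of the data, but never on time. Any other dependence is stated.

\medskip
\textit{Reformulation.} Let $g(u)=f(u)-2u$ and $G(u)=F(u)-u^2$, and define
\[
K(u)=L^{-1}\ov{g(u)}-\av u,\qquad Y(u)=u+K(u).
\]
Since $Lu+g(u)=\Delta^2u+2\Delta u+f(u)$, we have
\begin{equation}\label{Y}
LY(u)=L\ov u+\ov{g(u)}=\ov{\Delta^2u+2\Delta u+f(u)} .
\end{equation}
Thus equation \eqref{e1} is the same as
\begin{equation}\label{eq}
\beta\phi_{tt}+\phi_t+\Lambda Y(\phi)=0 .
\end{equation}
As $n\le3$, the space $H^2$ is an algebra. This and duality give $\|uv\|_r\le c\|u\|_2\|v\|_r$ for $r=\pm2$. If $p$ is a polynomial, then $p(u)-p(v)=q(u,v)(u-v)$ with $q$ a polynomial. Hence, for $u,v$ in a bounded subset of $H^2$,
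\begin{equation}\label{K}
\|K(u)-K(v)\|_{r+4}\le C\|u-v\|_r,\qquad r=\pm2 .
\end{equation}
Applying the same factorization to difference quotients, we get the chain rule
\begin{equation}\label{chain}
\partial_tp(\phi)=p'(\phi)\phi_t\in C([0,T];H^{-2})\quad\text{if }\phi\in C([0,T];H^2)\cap C^1([0,T];H^{-1}).
\end{equation}

\textit{The linear problem.} We read the system
\begin{equation}\label{linsys}
u_t=v+h_1,\qquad \beta v_t+v+\Lambda u=\beta h_2,\qquad (u,v)|_{t=0}=z_0
\end{equation}
as a family of ordinary differential equations for the Fourier coefficients.

\begin{lemma}\label{lin}
There are $\kappa\in(0,1/\beta]$ and a semigroup $U(t)$, strongly continuous on every $\X_r$, such that
\begin{equation}\label{U}
\|U(t)z\|_{\X_r}\le ce^{-\kappa t}\|z\|_{\X_r}.
\end{equation}
For $z_0\in\X_r$ and $h=(h_1,h_2)\in L^\infty(0,T;\X_r)$, the unique solution of \eqref{linsys} is $U(t)z_0+\int_0^tU(t-s)h(s)\,ds$, and it belongs to $C([0,T];\X_r)$.
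\end{lemma}
\begin{proof}
If $h=0$, a Fourier coefficient $a$ of $u$ solves $\beta a''+a'+\lambda a=0$, where $\lambda\ge1$ is an eigenvalue of $\Lambda$. Then
\[
\frac{d}{dt}\Big(\frac\beta2(a')^2+\lambda a^2+\frac1{2\beta}(\beta a'+a)^2\Big)=-\Big((a')^2+\frac\lambda\beta a^2\Big).
\]
Both expressions in large parentheses are comparable to $(a')^2+\lambda a^2$, uniformly in $\lambda\geq1$. So this quantity decays exponentially, uniformly in $\lambda$. Multiplying by the corresponding eigenvalue of $A^{r-1}$ and summing gives \eqref{U}. Strong continuity follows from the density of trigonometric polynomials. The last assertion is variation of constants in each mode.
\end{proof}

\textit{Notion of solution.} We use the solution class of \cite[Definition 2.1]{GW}, where the equation is written after applying the inverse Laplacian.

\begin{definition}
An \emph{energy solution} on $[0,T]$ is a pair $z=(\phi,\phi_t)\in L^\infty(0,T;\X_0)$, with $\phi_{tt}\in L^\infty(0,T;H^{-4})$, that satisfies \eqref{e1} in $H^{-4}$ for almost every $t$ and satisfies \eqref{e2}. It is \emph{global} if this holds for every $T>0$.
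\end{definition}

\textit{Mass and energy.} The mean of \eqref{e1} is $\beta\av{\phi_{tt}}+\av{\phi_t}=0$. Therefore
\begin{equation}\label{mean}
\av{\phi_t(t)}=\av{\phi_1}e^{-t/\beta},\qquad \av{\phi(t)}=m-\beta\av{\phi_1}e^{-t/\beta},\qquad m:=\beta\av{\phi_1}+\av{\phi_0}.
\end{equation}
The energy of a solution is $\mathcal E(t)=\frac\beta2\|\ov{\phi_t}(t)\|_{-1}^2+E(\phi(t))$. Note that
\begin{equation}\label{E}
E(u)=\tfrac12(L\ov u,\ov u)+\av u^2+\av{G(u)} .
\end{equation}
Since $G$ is quartic with positive leading coefficient and $f$ is cubic, there is a constant $c_0$ such that
\begin{equation}\label{coer}
\|u\|_2^2+|\av{f(u)}|\le c\,(E(u)+c_0),\qquad u\in H^2 .
\end{equation}

\section{A priori estimates}
\noindent
The estimates of this section hold for every energy solution, so no approximation is needed. Put $z_0=(\phi_0,\phi_1)$ and $\mathcal F(u,v)=(0,-\beta^{-1}\Lambda K(u))$. By \eqref{K} with $r=2$, the map $\mathcal F:\X_0\to\X_1$ is Lipschitz on bounded sets.

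\begin{lemma}\label{energy}
The energy solutions on $[0,T]$ are exactly the solutions $z\in C([0,T];\X_0)$ of
\begin{equation}\label{duh}
z(t)=U(t)z_0+\int_0^tU(t-s)\mathcal F(z(s))\,ds .
\end{equation}
For each of them, and for $0\le s\le t\le T$,
\begin{gather}
\phi\in C([0,T];H^2)\cap C^1([0,T];H^{-1})\cap C^2([0,T];H^{-4}),\label{reg}\\
\mathcal E(t)=\mathcal E(s)-\int_s^t\|\ov{\phi_t}\|_{-1}^2\,d\sigma+\int_s^t\av{\phi_1}e^{-\sigma/\beta}\av{f(\phi)}\,d\sigma,\label{id}\\
\|z(t)\|_{\X_0}^2+\int_0^t\|\phi_t\|_{-1}^2\,d\sigma\le C,\label{bound}
\end{gather}
where $C$ depends on a bound for $\|z_0\|_{\X_0}$ but not on $T$.
\end{lemma}
\begin{proof}
Equation \eqref{eq} is the system \eqref{linsys} with $h=\mathcal F(z)$. So Lemma \ref{lin} gives the first assertion and \eqref{reg}, the continuity of $\phi_{tt}$ being read off from \eqref{eq}.

Pair \eqref{eq} with $A^{-1}\ov{\phi_t}$ one Fourier mode at a time, integrate over $(s,t)$, and sum. The series converge because $z$ is continuous in $\X_0$ and $g(\phi)$ is continuous in $H^2$. By \eqref{Y} we obtain
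\[
\Big[\frac\beta2\|\ov{\phi_t}\|_{-1}^2+\frac12(L\ov\phi,\ov\phi)\Big]_s^t+\int_s^t\Big(\|\ov{\phi_t}\|_{-1}^2+(g(\phi),\ov{\phi_t})\Big)d\sigma=0 .
\]
By \eqref{chain},
\[
\frac d{dt}\big(\av\phi^2+\av{G(\phi)}\big)=(g(\phi),\ov{\phi_t})+\av{\phi_t}\av{f(\phi)} .
\]
Together with \eqref{mean} and \eqref{E}, these two identities give \eqref{id}.

From \eqref{id} and \eqref{coer} we get $\mathcal E'\le c|\av{\phi_1}|e^{-t/\beta}(\mathcal E+c_0)$. The coefficient is integrable on $(0,\infty)$, so $\mathcal E\le C$ by Gronwall's lemma. Now \eqref{coer}, \eqref{id} and \eqref{mean} give \eqref{bound}.
\end{proof}

For a global energy solution, define the positive functions
\[
\rho(t)=e^{-\kappa t}+\int_0^te^{-\kappa(t-s)}\|\phi_t(s)\|_{-1}^2\,ds,\qquad
W(t)=\rho(t)+\int_t^\infty\|\phi_t(s)\|_{-1}^2\,ds .
\]
Since $\rho'=-\kappa\rho+\|\phi_t\|_{-1}^2$, and by \eqref{bound},
\begin{equation}\label{W}
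W'=-\kappa\rho,\qquad e^{-t/\beta}\le\rho\le W\le C,\qquad \int_0^\infty\rho\,dt\le C .
\end{equation}
The decreasing function $W$ has a limit, hence so does $\rho$. As $\rho$ is integrable, both limits are zero. The next lemma is the main estimate of the paper.

\begin{lemma}\label{key}
Every global energy solution satisfies
\begin{equation}\label{main}
\|Y(\phi(t))\|_2^2+\|\phi_t(t)\|_{-1}^2\le C\rho(t),\qquad t\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{chain} and \eqref{bound}, the function $h_1=\partial_tK(\phi)=L^{-1}\ov{g'(\phi)\phi_t}-\av{\phi_t}$ is continuous in $H^2$, and $\|h_1\|_2\le C\|\phi_t\|_{-1}$. We have $\partial_tY(\phi)=\phi_t+h_1$. Together with \eqref{eq}, this says that $(Y(\phi),\phi_t)$ solves the linear system \eqref{linsys} with $h=(h_1,0)$. Lemma \ref{lin} gives
\[
\|(Y(\phi(t)),\phi_t(t))\|_{\X_0}\le Ce^{-\kappa t}+C\int_0^te^{-\kappa(t-s)}\|\phi_t(s)\|_{-1}\,ds .
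\]
Squaring and applying the Cauchy--Schwarz inequality, we obtain \eqref{main}.
\end{proof}

\section{Well-posedness in the energy space}

\begin{theorem}\label{exe}
Problem \eqref{e1}--\eqref{e2} has exactly one global energy solution for each $(\phi_0,\phi_1)\in\X_0$. This solution has the regularity \eqref{reg} and obeys the energy identity \eqref{id}.
\end{theorem}
\begin{proof}
Since $\mathcal F$ is Lipschitz on bounded subsets of $\X_0$, the contraction principle solves \eqref{duh} on an interval whose length depends only on a bound for $\|z_0\|_{\X_0}$. By \eqref{bound}, this step can be repeated indefinitely. Uniqueness follows from \eqref{duh} and Gronwall's lemma. Lemma \ref{energy} gives the rest.
\end{proof}

\textit{The dynamical system.} Let $S(t)z_0=z(t)$ be the solution semigroup, and let $V(t)z_0=S(t)z_0-U(t)z_0$ be the integral term in \eqref{duh}.

\begin{lemma}\label{flow}
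For $z,\tilde z$ in a bounded subset of $\X_0$ and $t\ge0$,
\begin{gather}
\|V(t)z\|_{\X_1}\le C,\label{V}\\
\|S(t)z-S(t)\tilde z\|_{\X_0}+\|V(t)z-V(t)\tilde z\|_{\X_1}\le Ce^{Ct}\|z-\tilde z\|_{\X_0}.\label{lip}
\end{gather}
For $z$ in a bounded subset of $\X_1$ and $s,t\ge0$,
\begin{equation}\label{hol}
\|S(t)z\|_{\X_1}\le C,\qquad \|S(t)z-S(s)z\|_{\X_0}\le C|t-s|^{1/3}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{bound}, the orbits stay in a ball of $\X_0$. On this ball $\mathcal F$ is bounded and Lipschitz with values in $\X_1$. So \eqref{U} gives \eqref{V}, and \eqref{duh} with Gronwall's lemma gives \eqref{lip}. The first bound in \eqref{hol} follows from \eqref{U} and \eqref{V}. Equation \eqref{eq} then bounds $\partial_tS(t)z$ in $\X_{-2}=L^2\times H^{-3}$, and the second bound follows from $\|\cdot\|_{\X_0}\le\|\cdot\|_{\X_1}^{2/3}\|\cdot\|_{\X_{-2}}^{1/3}$.
\end{proof}

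For $M,M'\ge0$, the phase space
\[
\X_0^{M,M'}=\{(u,v)\in\X_0:\ |\beta\av v+\av u|\le M,\ |\av v|\le M'\}
\]
is closed and convex, and it is positively invariant by \eqref{mean}.

\begin{theorem}\label{abs}
There is a bounded, positively invariant set $\mathcal B\subset\X_0^{M,M'}$ that absorbs every bounded subset of $\X_0^{M,M'}$.
\end{theorem}
\begin{proof}
Let $z_0\in\X_0^{M,M'}$. By \eqref{W} and \eqref{main}, there is a time $t_1\le C$ at which $u=\phi(t_1)$ satisfies $\|Y(u)\|_2\le1$ and $\|\phi_t(t_1)\|_{-1}\le1$. By \eqref{Y},
\[
(L\ov u,\ov u)+\int_Qg(u)(u-\av u)\,dx=(LY(u),\ov u)\le c\|\ov u\|_2 .
\]
The integrand is a monic quartic polynomial in $u$, and $|\av u|\le M+\beta M'$. So the integral is bounded below in terms of $M$ and $M'$. It follows that $\|z(t_1)\|_{\X_0}\le R_0$, with $R_0$ independent of $z_0$. Let $\mathcal B$ be the union of the forward orbits of all $z\in\X_0^{M,M'}$ with $\|z\|_{\X_0}\le R_0$. This set is bounded by \eqref{bound}, and it has the required properties.
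\end{proof}

\begin{remark}
The inequality $\|S(t)z\|_{\X_1}\le ce^{-\kappa t}\|z\|_{\X_1}+\|V(t)z\|_{\X_1}$, with \eqref{V} and Theorem \ref{abs}, also gives global solvability in $\X_1$ and a bounded absorbing set in $\X_1\cap\X_0^{M,M'}$. These are Theorems 4.3 and 4.4 of \cite{GW}.
\end{remark}

\section{Global and exponential attractors}
\noindent
Fix $M,M'\ge0$; in this section constants may depend on them. Closures, diameters and the Hausdorff semidistance $\dist$ refer to the norm of $\X_0$.

\subsection{The global attractor}

\begin{theorem}\label{glo}
The semigroup $S(t)$ on $\X_0^{M,M'}$ has a global attractor $\mathcal A_0$, that is, a compact invariant set attracting all bounded sets. It is connected and bounded in $\X_1$.
\end{theorem}

\begin{lemma}\label{cpt}
There is a positively invariant set $\mathcal K\subset\X_0^{M,M'}$, compact in $\X_0$ and bounded in $\X_1$, such that $\dist(S(t)\mathcal B,\mathcal K)\le Ce^{-\kappa t}$ for $t\ge0$.
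\end{lemma}
\begin{proof}
For $z\in\mathcal B$ and $t\ge0$ consider the point
\[
S(t)z-\ov{U(t)z}=V(t)z+\av{U(t)z},
\]
where bars and means act on each component. It has the same means as $S(t)z$, so it lies in $\X_0^{M,M'}$. By \eqref{U} and \eqref{V}, it is within $Ce^{-\kappa t}$ of $S(t)z$ and has $\X_1$-norm at most $C$. Let $\mathcal K$ be the closure of the union of the forward orbits of all these points. It is bounded in $\X_1$ by \eqref{hol}, hence compact in $\X_0$, and it is positively invariant by \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glo}]
The compact sets $S(s)\mathcal K$ decrease as $s$ grows. Hence they converge in the Hausdorff metric to their intersection $\mathcal A_0\subset\mathcal K$, which is invariant by the continuity of $S(t)$. Let $\mathcal D\subset\X_0^{M,M'}$ be bounded. By Theorem \ref{abs}, Lemma \ref{cpt} and \eqref{lip}, we have $\dist(S(t+s)\mathcal D,S(s)\mathcal K)\to0$ as $t\to\infty$, for each $s$. Thus $\mathcal A_0$ attracts $\mathcal D$. Finally, take for $\mathcal D$ the convex hull of $\mathcal A_0$. The connected sets $S(t)\mathcal D$ contain $\mathcal A_0$ and eventually lie in any neighborhood of it, so $\mathcal A_0$ is connected.
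\end{proof}

\subsection{An exponential attractor}

\begin{theorem}\label{exa}
There is a positively invariant set $\mathcal M_0\subset\X_0^{M,M'}$ that is bounded in $\X_1$, is compact and of finite fractal dimension in $\X_0$, and attracts exponentially: for some $\gamma>0$ and every bounded $\mathcal D\subset\X_0^{M,M'}$,
\begin{equation}\label{exp}
\dist(S(t)\mathcal D,\mathcal M_0)\le C_{\mathcal D}\,e^{-\gamma t},\qquad t\ge0 .
\end{equation}
In particular, $\mathcal A_0$ is contained in $\mathcal M_0$ and has finite fractal dimension.
\end{theorem}
\begin{proof}
Fix $\tau>0$ such that $U(\tau)$ has norm at most $1/4$ on $\X_0$ and $e^{-\kappa\tau}\le1/2$. The sets $\mathcal B_k=S(k\tau)\mathcal B$, $k\ge0$, are positively invariant and decrease with $k$.

\textit{Step 1. Covering.} Let $\mathcal D\subset\mathcal B$ have diameter at most $\delta$. By \eqref{lip}, $V(\tau)\mathcal D$ lies in a ball of $\X_1$ of radius $C\delta$. By compactness and scaling, this ball splits into $N$ sets of diameter at most $\delta/4$, with $N$ independent of $\mathcal D$ and $\delta$. Since $S(\tau)=U(\tau)+V(\tau)$, the set $S(\tau)\mathcal D$ splits into $N$ sets of diameter at most $\delta/2$. By induction, $\mathcal B_k$ splits into at most $N^k$ nonempty sets of diameter at most $C2^{-k}$. For each of them choose, by Lemma \ref{cpt}, a point of $\mathcal K$ within $C2^{-k}$ of it. This gives sets $P_k\subset\mathcal K$ with
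\begin{equation}\label{P}
\#P_k\le N^k,\qquad \dist(\mathcal B_k,P_k)+\dist(P_k,\mathcal B_k)\le C2^{-k}.
\end{equation}

\textit{Step 2. Construction.} Let $\mathcal M_0$ be the closure of $\{S(t)p:\ t\ge0,\ p\in\bigcup_kP_k\}$. It is a closed, positively invariant subset of $\mathcal K$. If $\mathcal B$ absorbs $\mathcal D$ at time $t_{\mathcal D}$, then $S(t)\mathcal D\subset\mathcal B_k$ for $t\ge t_{\mathcal D}+k\tau$. So \eqref{P} and \eqref{bound} give \eqref{exp} with $\gamma=(\ln2)/\tau$. Taking $\mathcal D=\mathcal A_0$ shows that $\mathcal A_0\subset\mathcal M_0$.

\textit{Step 3. Dimension.} Let $\mathcal B$ absorb $\mathcal K$ at time $t_*$, and put $t_j=t_*+j\tau$ for $j\ge1$. By \eqref{lip}, there is an integer $\ell\ge1$, independent of $j$, such that $S(t)$ is $2^{(\ell-1)j}$-Lipschitz on $\mathcal B\cup\mathcal K$ for $t\le t_j$. Fix $j$ and consider a point $S(t)p$ with $p\in P_k$.
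\begin{itemize}
\item If $t\ge t_j$, it lies in $\mathcal B_j$.
\item If $t<t_j$ and $k\ge\ell j$, then by \eqref{P} it is within $C2^{(\ell-1)j-k}\le C2^{-j}$ of $S(t)\mathcal B_k\subset\mathcal B_j$.
\item If $t<t_j$ and $k<\ell j$, then by \eqref{hol} it is within $C2^{-j}$ of $S(i8^{-j})p$ for some integer $i\in[0,8^jt_j]$.
\end{itemize}
Hence $\mathcal M_0$ is covered by at most $N^j+\ell jN^{\ell j}(8^jt_j+1)\le e^{Cj}$ closed balls of radius $C2^{-j}$. Its fractal dimension is therefore finite.
\end{proof}

\section{Convergence to equilibrium}

\begin{theorem}\label{conv}
Let $(\phi_0,\phi_1)\in\X_0$ and $m=\beta\av{\phi_1}+\av{\phi_0}$. There is $\phi_\infty\in H^6$ with
\begin{equation}\label{sta}
\Delta^2\phi_\infty+2\Delta\phi_\infty+f(\phi_\infty)=\mathrm{const},\qquad \av{\phi_\infty}=m,
\end{equation}
such that the energy solution satisfies, for all $t\ge0$,
\begin{gather}
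|\av{\phi(t)}-m|\le\beta|\av{\phi_1}|e^{-t/\beta},\qquad |\av{\phi_t(t)}|\le|\av{\phi_1}|e^{-t/\beta},\label{rate1}\\
\|\phi(t)-\phi_\infty\|_2+\|\phi_t(t)\|_{-1}\le C_*(1+t)^{-\frac{\theta}{1-2\theta}}.\label{rate2}
\end{gather}
The exponent $\theta\in(0,\frac12)$ can be chosen to depend only on $\phi_\infty$, with $C_*$ depending on the solution. Alternatively, $C_*$ can be chosen to depend only on a bound for $\|(\phi_0,\phi_1)\|_{\X_0}$, with $\theta$ depending on the solution. Both also depend on $\beta,\epsilon,n$.
\end{theorem}

Since $\|\ov u\|_r\le\|u\|_r$, estimate \eqref{rate2} contains the one for the mean-free parts stated in \cite{GW}. We shall use two classical facts.
\begin{itemize}
\item[(a)] \emph{{\L}ojasiewicz's inequality} \cite[\S18, Proposition 1]{Lo}. If $\Gamma$ is real analytic near $0\in\R^d$, then $|\Gamma(\xi)-\Gamma(0)|^{1-\vartheta}\le C|\nabla\Gamma(\xi)|$ near $0$, for some $\vartheta\in(0,\frac12]$ and $C>0$.
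\item[(b)] \emph{The analytic inverse function theorem} \cite[\S15]{De}. An analytic map between Banach spaces whose derivative at a point is invertible has an analytic local inverse there.
\end{itemize}
From these we derive the {\L}ojasiewicz--Simon inequality in a form that holds near a whole energy level. This makes a study of the $\omega$-limit set unnecessary.

\begin{lemma}\label{ls}
For all $m,e\in\R$ there is $\theta\in(0,\frac12)$ such that
\[
|E(u)-e|^{1-\theta}\le\|Y(u)\|_2\qquad\text{whenever }u\in H^2,\ \av u=m,\ |E(u)-e|\le\theta .
\]
\end{lemma}
\begin{proof}
Give $\dot H^2=\{v\in H^2:\av v=0\}$ the equivalent inner product $(Lv,w)$. The function $J(v)=E(m+v)$ is a continuous polynomial on $\dot H^2$. By \eqref{Y} and \eqref{E}, its gradient is $\nabla J(v)=Y(m+v)=v+L^{-1}\ov{g(m+v)}$.

Suppose the assertion fails for $\theta=1/j$, for every $j\ge3$. Then there are $v_j\in\dot H^2$ such that $\eta_j=|J(v_j)-e|$ and $\delta_j=\|\nabla J(v_j)\|_2$ satisfy
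\begin{equation}\label{contra}
0<\eta_j\le1/j,\qquad \delta_j<\eta_j^{1-1/j}.
\end{equation}
In particular $\delta_j\to0$. By \eqref{coer}, $v_j$ is bounded in $H^2$, so $v_j-\nabla J(v_j)$ is bounded in $H^6$. Along a subsequence, therefore, $v_j\to v_*$ in $H^2$, with $\nabla J(v_*)=0$ and $J(v_*)=e$.

The Hessian $\mathcal Hw=w+L^{-1}\ov{g'(m+v_*)w}$ is a self-adjoint compact perturbation of the identity. Its kernel $\mathcal N$ is finite-dimensional, and $\mathcal H+\Pi$ is invertible, where $\Pi$ is the orthogonal projection onto $\mathcal N$. By (b), the map $v\mapsto\nabla J(v)+\Pi(v-v_*)$ has an analytic local inverse $\Psi$ with $\Psi(0)=v_*$. For large $j$, put $\xi_j=\Pi(v_j-v_*)$ and $w_j=\Psi(\xi_j)$. Since $v_j=\Psi(\xi_j+\nabla J(v_j))$, we have $\|v_j-w_j\|_2\le C\delta_j$, with $C$ independent of $j$. Hence $\|\nabla J\|_2\le C\delta_j$ on the segment from $v_j$ to $w_j$. For the analytic function $\Gamma=J\circ\Psi|_{\mathcal N}$ this gives
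\[
|J(v_j)-\Gamma(\xi_j)|\le C\delta_j^2,\qquad |\nabla\Gamma(\xi_j)|\le C\|\nabla J(w_j)\|_2\le C\delta_j .
\]
Now apply (a), which is trivial if $\mathcal N=\{0\}$. As $\Gamma(0)=e$, we get
\[
\eta_j^{1-\vartheta}\le C\delta_j^{2-2\vartheta}+C\delta_j\le C\delta_j .
\]
With \eqref{contra}, this yields $1\le C\eta_j^{\vartheta-1/j}\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The bounds \eqref{rate1} follow from \eqref{mean}. In the rest of the proof $C$ may depend on the solution.

By \eqref{id}, \eqref{bound} and \eqref{mean}, $\mathcal E(t)$ has a limit $e$ as $t\to\infty$, and
\[
\int_t^\infty\|\phi_t\|_{-1}^2\,ds\le\mathcal E(t)-e+Ce^{-t/\beta}.
\]
Put $u(t)=m+\ov\phi(t)$. By \eqref{mean} and \eqref{W}, $\|u-\phi\|_2\le C\rho$. Since $E$ and $Y$ are Lipschitz on bounded subsets of $H^2$, Lemma \ref{key} gives
\[
|\mathcal E-E(u)|\le C\rho,\qquad \|Y(u)\|_2\le C\rho^{1/2}.
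\]
Consequently $E(u(t))\to e$, and $W\le|E(u)-e|+C\rho$. Let $\theta$ be given by Lemma \ref{ls} for $m$ and $e$. Then, for all large $t$,
\begin{equation}\label{ode}
W^{1-\theta}\le\|Y(u)\|_2+C\rho^{1-\theta}\le C\rho^{1/2}.
\end{equation}
As $\rho$ is continuous and positive, the bound $W^{1-\theta}\le C\rho^{1/2}$ holds for all $t\ge0$ after increasing $C$. Since $W'=-\kappa\rho$, it implies
\[
(W^{2\theta-1})'=(1-2\theta)\kappa\rho\,W^{2\theta-2}\ge C^{-1},\qquad
-(W^\theta)'=\theta\kappa\rho\,W^{\theta-1}\ge C^{-1}\rho^{1/2}.
\]
The first inequality gives $W(t)^\theta\le C(1+t)^{-\theta/(1-2\theta)}$. The second, with \eqref{main}, gives
\[
\|\phi(s)-\phi(t)\|_{-1}\le C\int_t^s\rho^{1/2}\,d\sigma\le CW(t)^\theta,\qquad s\ge t .
\]
Now write $\phi=Y(\phi)-K(\phi)$ and use \eqref{K} with $r=-2$. For $s\geq t$ we obtain
\[
\|\phi(s)-\phi(t)\|_2\le\|Y(\phi(s))\|_2+\|Y(\phi(t))\|_2+C\|\phi(s)-\phi(t)\|_{-1}\le CW(t)^\theta,
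\]
by \eqref{main}, because $\rho^{1/2}\le W^{1/2}\le CW^\theta$ and $W$ decreases. Likewise $\|\phi_t(t)\|_{-1}\le CW(t)^\theta$. Hence $\phi(t)$ converges in $H^2$ to some $\phi_\infty$, and \eqref{rate2} holds.

In the limit, $\av{\phi_\infty}=m$ and $Y(\phi_\infty)=0$. By \eqref{Y} this is \eqref{sta}, and $\phi_\infty=-K(\phi_\infty)\in H^6$. Also $e=E(\phi_\infty)$, so $\theta$ depends only on $\phi_\infty$.

For the last assertion, note that by \eqref{bound} the left side of \eqref{rate2} is at most a constant $C_0$ depending only on a bound for $\|(\phi_0,\phi_1)\|_{\X_0}$. It is therefore at most $C_0(C_*/C_0)^\nu(1+t)^{-\nu\theta/(1-2\theta)}$ for every $\nu\in(0,1)$. For small $\nu$, this is \eqref{rate2} with constant $2C_0$ and a smaller $\theta$.
\end{proof}

\begin{remark}\label{const}
In \cite[Theorem 6.1]{GW}, the constant is said to depend on the norm of the data, and $\theta$ is allowed to depend on $\phi_\infty$. The proof there, like ours, uses a waiting time that depends on the trajectory, and this dependence must enter either $C_*$ or $\theta$. Theorem \ref{conv} provides both options. In general one cannot have both constants determined by $\phi_\infty$ and a bound for the norm of the data.

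Indeed, suppose one could, and take $M=M'=0$. Any $z\in\mathcal A_0$ equals $S(t)z^t$ with $z^t\in\mathcal A_0$. The points $z^t$ are bounded, and their orbits all have the same limit. Applying \eqref{rate2}, or its mean-free version, to $z^t$ at time $t$ and letting $t\to\infty$, we find that $z$ is an equilibrium. The energy values of mean-zero equilibria are isolated by Lemma \ref{ls}, and $\mathcal A_0$ is connected and contains $(0,0)$. So $E=0$ on $\mathcal A_0$. But if $\epsilon>(4\pi^2-1)^2$, then $E(a\cos2\pi x_1)<0$ for small $a\ne0$. By \eqref{id}, the solution starting at $(a\cos2\pi x_1,0)$ converges to a point of $\mathcal A_0$ with negative energy, which is a contradiction.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BBJ} P. B\'egout, J. Bolte and M.A. Jendoubi, On damped second-order gradient systems, J. Differential Equations 259 (2015), 3115--3143.

\bibitem{BH} I. Ben Hassen, Decay estimates to equilibrium for some asymptotically autonomous semilinear evolution equations, Asymptot. Anal. 69 (2010), 31--44.

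\bibitem{Chill} R. Chill, On the {\L}ojasiewicz--Simon gradient inequality, J. Funct. Anal. 201 (2003), 572--601.

\bibitem{CJ} R. Chill and M.A. Jendoubi, Convergence to steady states in asymptotically autonomous semilinear evolution equations, Nonlinear Anal. 53 (2003), 1017--1039.

\bibitem{CP} M. Conti and V. Pata, Weakly dissipative semilinear equations of viscoelasticity, Commun. Pure Appl. Anal. 4 (2005), 705--720.

\bibitem{CS} R. Czaja and S. Sonner, A panoramic view of exponential attractors, arXiv:2506.10388 (2025).

\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{EFNT} A. Eden, C. Foias, B. Nicolaenko and R. Temam, \emph{Exponential Attractors for Dissipative Evolution Equations}, Masson, Paris, 1994.

\bibitem{EMZ} M. Efendiev, A. Miranville and S. Zelik, Exponential attractors for a nonlinear reaction-diffusion system in $\R^3$, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 713--718.

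\bibitem{EG} K.R. Elder and M. Grant, Modeling elastic and plastic deformations in nonequilibrium processing using phase field crystals, Phys. Rev. E 70 (2004), 051605.

\bibitem{EKHG} K.R. Elder, M. Katakowski, M. Haataja and M. Grant, Modeling elasticity in crystal growth, Phys. Rev. Lett. 88 (2002), 245701.

\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville and S. Zelik, Uniform exponential attractors for a singularly perturbed damped wave equation, Discrete Contin. Dyn. Syst. 10 (2004), 211--238.

\bibitem{GP} M. Grasselli and M. Pierre, Energy stable and convergent finite element schemes for the modified phase field crystal equation, ESAIM Math. Model. Numer. Anal. 50 (2016), 1523--1560.

\bibitem{GW} M. Grasselli and H. Wu, Well-posedness and longtime behavior for the modified phase-field crystal equation, arXiv:1306.5857 (2013).

\bibitem{GW2} M. Grasselli and H. Wu, Robust exponential attractors for the modified phase-field crystal equation, arXiv:1312.2834 (2013).

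\bibitem{Hale} J.K. Hale, \emph{Asymptotic Behavior of Dissipative Systems}, Amer. Math. Soc., Providence, 1988.

\bibitem{Har} A. Haraux, Two remarks on hyperbolic dissipative problems, in \emph{Nonlinear Partial Differential Equations and Their Applications}, Coll\`ege de France Seminar, Vol. VII, Pitman, Boston, 1985, 161--179.

\bibitem{HJ99} A. Haraux and M.A. Jendoubi, Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity, Calc. Var. Partial Differential Equations 9 (1999), 95--124.

\bibitem{HJ01} A. Haraux and M.A. Jendoubi, Decay estimates to equilibrium for some evolution equations with an analytic nonlinearity, Asymptot. Anal. 26 (2001), 21--36.

\bibitem{HJ15} A. Haraux and M.A. Jendoubi, \emph{The Convergence Problem for Dissipative Autonomous Systems: Classical Methods and Recent Advances}, Springer, Cham, 2015.

\bibitem{Lo} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, I.H.\'E.S. notes, Bures-sur-Yvette, 1965.

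\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{Pr} D. Pra\v z\'ak, A necessary and sufficient condition for the existence of an exponential attractor, Cent. Eur. J. Math. 1 (2003), 411--417.

\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\bibitem{SHP} P. Stefanovic, M. Haataja and N. Provatas, Phase-field crystals with elastic interactions, Phys. Rev. Lett. 96 (2006), 225504.

\bibitem{WW} C. Wang and S.M. Wise, Global smooth solutions of the three-dimensional modified phase field crystal equation, Methods Appl. Anal. 17 (2010), 191--212.

\end{thebibliography}

\end{document}
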